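\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\proof{\noindent{\bf Proof\ \ }}
\def\qed{\hfill\mbox{\rule{0.5em}{0.5em}}\medskip}

\begin{document}

\title{A short proof of the asymptotic formulae\\
for 2-covers and line graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the asymptotic formulae of Cameron,
Prellberg and Stark for four types of 2-covers of an $n$-set and for line graphs
on $n$ labelled vertices.

A weighted count of 0-1 matrices gives two series of nonnegative terms, which we
compare term by term with Dobi\'nski's series for the Bell number $B_{2n}$. A
single count of exceptional graphs then shows that each of the five sequences is
asymptotic to one of the two series. The proof uses no generating functions, no
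inclusion-exclusion, no asymptotics of Bell numbers and no form of Whitney's
theorem.
\end{abstract}

\noindent{\sc keywords: asymptotic enumeration, 2-covers, line graphs, Bell numbers}

\section{Introduction}

A \emph{2-cover} of $[n]=\{1,\ldots,n\}$ is a multiset of nonempty subsets of
$[n]$, called \emph{blocks}, in which every element of $[n]$ occurs exactly
twice. It is \emph{proper} if no block is repeated, and \emph{restricted} if no
two blocks, equal or not, have more than one element in common. The \emph{line
graph} of a simple graph has a vertex for each edge, and joins two edges when
they share an end.

We write $s_n$, $t_n$, $u_n$ and $v_n$ for the numbers of 2-covers of $[n]$ which
are, respectively, arbitrary, proper, restricted, and both restricted and proper.
We write $l_n$ for the number of line graphs with vertex set $[n]$, and $B_n$ for
the number of partitions of $[n]$. Our purpose is to give a simpler proof of the
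following result.

\begin{theorem}[Cameron, Prellberg and Stark \cite{CPS}]\label{main}
As $n\to\infty$,
\begin{equation}\label{tasymp}
s_n\sim t_n\sim B_{2n}2^{-n}\exp\left(-\frac12\log(2n/\log n)\right)
\end{equation}
and
\begin{equation}\label{uasymp}
u_n\sim v_n\sim l_n\sim
B_{2n}2^{-n}n^{-1/2}\exp\left(-\left[\frac12\log(2n/\log n)\right]^2\right).
\end{equation}
\end{theorem}

The proof is built on the two sums
\begin{equation}\label{abdef}
a_n=\frac1e\sum_{m\ge0}\frac{1}{m!}\binom m2^n,\qquad
b_n=\frac1e\sum_{m\ge0}\frac{1}{m!}\left(\binom m2\right)_n,
\end{equation}
where $(x)_n=x(x-1)\cdots(x-n+1)$. Section~2 relates them to 2-covers and line
graphs by counting. They are evaluated in Section~3. We deduce (\ref{uasymp}) in
Section~4.1 and (\ref{tasymp}) in Section~4.2.

Throughout, $w=W(2n)$ is the positive solution of $we^w=2n$, so that
$w\sim\log n$. The only fact we need about Bell numbers is Dobi\'nski's formula
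\begin{equation}\label{dob}
B_n=\frac1e\sum_{m\ge0}\frac{m^n}{m!},
\end{equation}
which also follows from the proof of Proposition~\ref{sandwich} below.

The enumeration of 2-covers goes back to Comtet \cite{C}, and Bender \cite{B}
obtained generating functions and asymptotic formulae for partitions of multisets
with bounded repetition. The arXiv version of \cite{CPS}, with which we compare,
proves the two halves of Theorem~\ref{main} by unrelated methods. For
(\ref{tasymp}) it applies inclusion-exclusion to a random partition of $[2n]$,
using a high-order expansion of $\log B_n$, and then makes further estimates for
repeated blocks. For (\ref{uasymp}) it uses a generating function from \cite{GJ},
Whitney's theorem \cite{W}, and the analysis of (\ref{dob}) in \cite{O}.

Several of our ingredients come from earlier work. Section~2.1 is from
\cite{CPS}, and the main term there for $v_n$ is essentially $b_n$, evaluated near
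$m=2n/w$ as it is here. The weights in Section~2.2 are those of Stam's urn model
for set partitions \cite{S}. Comparing two positive series through a factor lying
in $[0,1]$, with geometric bounds on the tails, is the method of the third proof
in \cite{CPS2}. Recovering a graph from cliques of its line graph is classical
\cite{K,W}. The simplification comes from replacing exact formulae by the
inequalities of Propositions~\ref{sandwich} and~\ref{line}. After that, one
estimate (Proposition~\ref{bad}) disposes of both repeated blocks and graphs with
equal line graphs, and the unrestricted case needs no further combinatorial
estimate.

\section{2-covers, matrices and line graphs}
This section contains all the counting that we need.

\subsection{2-covers and graphs}
Regard each block of a 2-cover as a vertex, and each $i\in[n]$ as an edge joining
the two blocks which contain $i$. This identifies 2-covers with loopless
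multigraphs having edges labelled by $[n]$ and unlabelled vertices, none of them
isolated. The size of a block is the degree of the vertex. The 2-cover is
restricted when the graph is simple, and proper when no component has exactly two
vertices.

Such a multigraph is specified by the partition of $[n]$ into classes of parallel
edges, together with a simple graph whose edges are these classes. The multigraph
is proper if and only if the simple graph is. So, if $S(n,k)$ is the number of
partitions of $[n]$ into $k$ classes,
\begin{equation}\label{stirling}
s_n=\sum_{k=1}^nS(n,k)u_k,\qquad t_n=\sum_{k=1}^nS(n,k)v_k.
\end{equation}

\subsection{Inequalities for 2-covers}

\begin{proposition}\label{sandwich}
We have $t_n\le a_n\le s_n$ and $v_n\le b_n\le u_n$.
\end{proposition}
\proof
For every $m\ge0$, give weight $1/(e\,m!)$ to each $m\times n$ 0-1 matrix with
exactly two ones in each column. The total weight is $a_n$, and the matrices with
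distinct columns have total weight $b_n$.

The nonzero rows of such a matrix are the blocks of a 2-cover, which is
restricted if and only if the columns are distinct. A given 2-cover with $k$
blocks arises from at most $(m)_k$ matrices with $m$ rows, and from exactly
$(m)_k$ if it is proper. Since $\sum_m (m)_k/(e\,m!)=1$, every 2-cover receives
total weight at most $1$, and every proper one receives exactly~$1$.
\qed

With a single one in each column, the same argument gives (\ref{dob}).

\subsection{Inequalities for line graphs}
Call a block \emph{large} if it has at least four elements, and \emph{small}
otherwise. Call a restricted 2-cover \emph{good} if every element lies in a large
block. Let $r_n$ be the number of good 2-covers of $[n]$.

\begin{proposition}\label{line}
We have $r_n\le v_n\le u_n$ and $r_n\le l_n\le u_n$.
\end{proposition}
\proof
A repeated block of a restricted 2-cover is a singleton whose element lies in no
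other block. So good 2-covers are proper, which gives the first pair of
inequalities. Every line graph on $[n]$ comes from a restricted 2-cover, so
$l_n\le u_n$. It remains to recover a good 2-cover from its line graph $L$.

In a simple graph, pairwise adjacent edges either have a common end or are the
three edges of a triangle. Hence the large blocks are exactly the maximal cliques
of $L$ with at least four vertices. The small blocks partition the set of
elements which lie in only one large block. Two such elements belong to the same
small block if and only if they are adjacent in $L$ and no large block contains
both. Thus $L$ determines all the blocks.
\qed

\begin{proposition}\label{bad}
For $n\ge5$, with $u_0=1$,
$$
u_n-r_n\le\sum_{j=1}^5 n^j(4n)^{j-1}u_{n-j}.
$$
\end{proposition}
\proof
A simple graph which is not good has an edge $xy$ whose ends both have degree at
most $3$. Let $j\le5$ be the number of edges meeting $\{x,y\}$. There are at most
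$n^j$ ways to list their labels, beginning with that of $xy$. The other $n-j$
edges form one of $u_{n-j}$ graphs, which we pad with isolated vertices until it
has $2n$ vertices. Each of the last $j-1$ listed edges joins $x$ or $y$ to one of
these vertices, and so can be placed in at most $4n$ ways. After isolated
vertices are discarded, these choices determine the graph.
\qed

\section{The two sums: a probabilistic approach}
By (\ref{dob}), the numbers
$$
p_m=\frac{m^{2n}}{e\,m!\,B_{2n}}\qquad(m\ge0)
$$
form a probability distribution. We evaluate $a_n$ and $b_n$ as expectations with
respect to it.

\subsection{Technical results}
Put $\mu=2n/w$, so that $e^{2n/\mu}=\mu$, and put $h=\lceil n^{2/3}\rceil$. Call
$m$ \emph{central} if $|m-\mu|<2h$.

\begin{lemma}\label{conc}
For large $n$, the values of $m$ which are not central have total probability at
most $\exp(-n^{1/3})$.
\end{lemma}
\proof
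The inequality $1+x\le e^x$ gives
\begin{align*}
\frac{p_{m+1}}{p_m}&=\frac{(1+1/m)^{2n}}{m+1}\le\frac{e^{2n/\mu}}{m}=\frac\mu m
&&(m\ge\mu),\\
\frac{p_{m-1}}{p_m}&=m(1-1/m)^{2n}\le me^{-2n/\mu}=\frac m\mu
&&(1\le m\le\mu).
\end{align*}
So once $|m-\mu|\ge h$, each step away from $\mu$ multiplies $p_m$ by at most
$q=\mu/(\mu+h)$. If $m$ is not central, it follows that $p_m\le q^hp_{m'}$, where
$m'=m\pm h$ is $h$ steps closer to $\mu$. The map $m\mapsto m'$ is injective, so
the probability in question is at most $q^h\le\exp(-h^2/(\mu+h))$. Finally,
$\mu+h\le n$ for large $n$.
\qed

The next lemma will convert expressions in $w$ to the form used in
Theorem~\ref{main}.

\begin{lemma}\label{convert}
Let $\lambda=\log(2n/\log n)$. Then
$$
w=\lambda+o(1)\qquad\mbox{and}\qquad
\frac w2+\frac{w^2}4=\frac{\log n}2+\frac{\lambda^2}4+o(1).
$$
\end{lemma}
\proof
From $we^w=2n$ we get $\log n=w+\log(w/2)$ and
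$$
\delta:=w-\lambda=\log\frac{\log n}{w}=\log\left(1+\frac{\log(w/2)}w\right).
$$
Hence $\delta=o(1)$ and $w\delta=\log(w/2)+o(1)=\log n-w+o(1)$. Therefore
$\lambda^2=(w-\delta)^2=w^2+2w-2\log n+o(1)$.
\qed

\subsection{Asymptotic evaluation of the sums}

\begin{lemma}\label{sums}
We have
\begin{equation}\label{abasymp}
a_n\sim B_{2n}2^{-n}e^{-w/2},\qquad b_n\sim B_{2n}2^{-n}e^{-w/2-w^2/4},
\end{equation}
and, for large $n$,
\begin{equation}\label{growth}
b_{n+1}\ge(n/\log n)^2\,b_n.
\end{equation}
\end{lemma}
\proof
By (\ref{abdef}),
$$
a_n=B_{2n}2^{-n}\sum_{m\ge2}p_mf_m,\qquad
b_n=B_{2n}2^{-n}\sum_{m\ge2}p_mf_mg_m,
$$
where
$$
f_m=\left(1-\frac1m\right)^n,\qquad
g_m=\prod_{i=0}^{n-1}\left(1-\frac{2i}{m(m-1)}\right).
$$
Both factors lie in $[0,1]$; note that $g_m=0$ if $\binom m2<n$. Uniformly for
central $m$ we have $n/m=w/2+O(n^{-1/3}\log^2n)$, and so
\begin{align*}
\log f_m&=-\frac nm+O\left(\frac n{m^2}\right)=-\frac w2+o(1),\\
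\log g_m&=-\frac{n(n-1)}{m(m-1)}+O\left(\frac{n^3}{m^4}\right)=-\frac{w^2}4+o(1).
\end{align*}
By Lemma~\ref{conc}, the central $m$ have total probability $1-o(1)$, while the
other $m$ contribute at most $\exp(-n^{1/3})=o(e^{-w/2-w^2/4})$ to either sum.
This proves (\ref{abasymp}).

It also shows that the central terms of the series for $b_n$ in (\ref{abdef}) add
up to $(1-o(1))b_n$. Passing to the series for $b_{n+1}$, whose terms are all
nonnegative, multiplies each of them by $\binom m2-n\sim2(n/\log n)^2$. This
proves (\ref{growth}).
\qed

\section{2-covers and line graphs: a comparison argument}
By Lemmas~\ref{convert} and~\ref{sums}, $a_n$ and $b_n$ are asymptotic to the
right-hand sides of (\ref{tasymp}) and (\ref{uasymp}), respectively. To prove
Theorem~\ref{main}, we show that $u_n,v_n,l_n\sim b_n$ and $s_n,t_n\sim a_n$.

\subsection{Asymptotic enumeration of restricted 2-covers and line graphs}
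By Propositions~\ref{sandwich} and~\ref{line}, the numbers $v_n$, $l_n$ and $b_n$
all lie between $r_n$ and $u_n$. So it is enough to show that $u_n-r_n=o(b_n)$.

Let $K_n=\max_{0\le k<n}u_k/b_k$. For fixed $j$, (\ref{growth}) gives
$b_{n-j}/b_n=O((\log n/n)^{2j})$. Hence, by Proposition~\ref{bad},
\begin{equation}\label{gap}
\frac{u_n-r_n}{b_n}\le\varepsilon_nK_n,\quad\mbox{where}\quad
\varepsilon_n=\sum_{j=1}^5n^j(4n)^{j-1}\frac{b_{n-j}}{b_n}
=O\left(\frac{\log^{10}n}{n}\right).
\end{equation}
Since $r_n\le b_n$, for large $n$ this gives $u_n/b_n\le1+K_n/2$, and therefore
$K_{n+1}\le\max(2,K_n)$. So $K_n$ is bounded, and (\ref{gap}) yields
$u_n-r_n=o(b_n)$. This proves (\ref{uasymp}).

\subsection{Asymptotic enumeration of unrestricted 2-covers}
Fix $\varepsilon>0$. We have just seen that $u_k\sim v_k$, so there is a $k_0$
with $u_k-v_k\le\varepsilon u_k$ for all $k>k_0$. By (\ref{stirling}) and the
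bound $S(n,k)\le k^n$,
$$
0\le s_n-t_n=\sum_{k=1}^nS(n,k)(u_k-v_k)\le\varepsilon s_n+O(k_0^{\,n}).
$$
Now $s_n\ge u_n\ge b_n$, which by (\ref{growth}) grows faster than any
exponential, so the last term is $o(s_n)$. As $\varepsilon$ was arbitrary,
$s_n\sim t_n$. By Proposition~\ref{sandwich}, $a_n$ lies between $t_n$ and $s_n$,
and (\ref{tasymp}) follows.
\qed

\end{document}
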